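\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{tikz}
\addtocounter{section}{-1}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\x{{\bm x}}
\def\y{{\bm y}}
\def\z{{\bm z}}
\def\al{{\bm\alpha}}
\def\be{{\bm\beta}}
\def\cD{\mathcal D}
\def\tmu{\widetilde\mu}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Decomposing Heegaard Floer domains by moving arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Krutowski's decomposition of Heegaard Floer domains into bigons and
rectangles by repeating a single construction. We also give a one-page proof of
Lipshitz's Maslov index formula.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology, defined by Ozsv\'ath and Szab\'o \cite{OS}, counts
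holomorphic disks in a symmetric product of a surface, and the Maslov index
decides which disks are counted. Rasmussen \cite{Ras} expressed this index
through the intersection number with the diagonal. Lipshitz \cite{Lip,Lip2}
found a formula that can be read off the Heegaard diagram, and Sarkar
\cite{Sar} extended it to polygons. Krutowski \cite{Kr} then showed that the
formula is forced by four axioms. His main theorem cuts any domain into bigons
and rectangles. Its proof has separate constructions for reflex corners,
boundary multiplicities, boundary components, the number of sides, handles,
inner points and the class of the whole surface.

Here we replace these constructions by one. We move a system of arcs across the
domain, from its $\al$-boundary to its $\be$-boundary, and push a finger along
each new arc. Isotopies of the arcs give bigons, and band surgeries give
rectangles. The topology of the domain plays no role, and no stabilization is
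needed if there are at least two $\al$-curves.

\smallskip
Let $\cD(\x,\y)$ be the set of domains from $\x$ to $\y$ in a Heegaard diagram
$(\Sigma,\al,\be)$, and let $\cD$ be the set of all domains in all diagrams.
The \emph{composition} of $D\in\cD(\x,\y)$ and $D'\in\cD(\y,\z)$ is
$D*D'=D+D'\in\cD(\x,\z)$. A \emph{bigon} or \emph{rectangle} is a domain which
is an embedded disk with two or four corners, all of $90^\circ$, and with no
coordinate of $\x$ or $\y$ in its interior. A \emph{block} is a bigon, a
rectangle, or the negative of one of these.

An \emph{index} is a function $\cD\to\Z$. It is \emph{additive} if it takes
compositions to sums, and \emph{stable} if finger moves and empty
stabilizations do not change it. Lipshitz's \emph{combinatorial index} is
\[
\tmu(D)=\tmu_\x(D)+\tmu_\y(D)+e(D).
\]
The remaining terms are defined in Section~\ref{not}. Along with the
decomposition (Theorem~\ref{decomp}) we prove the other two results of
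\cite{Kr}.

\begin{thm}[Krutowski]\label{unique}
Exactly one index is additive, stable, and equal to $1$ on all bigons and
rectangles, namely $\tmu$.
\end{thm}

\begin{thm}[Lipshitz]\label{formula}
Every Whitney disk $\varphi$ has Maslov index $\mu(\varphi)=\tmu(D(\varphi))$,
where $D(\varphi)$ is its shadow.
\end{thm}

Several ideas below are borrowed. Finger moves come from \cite{SW}. Spiralling
a finger in an annulus and collecting the resulting bigons is Sarkar's device
\cite[Section 4]{Sar}, also used in \cite{Kr}, and Lemmas~\ref{stable}
and~\ref{add} are from \cite[Section 3]{Sar}. Claim~\ref{arcs} is an analogue
for arcs of the connectivity of the complex of homologous curves. Its proof
follows the plan of Hatcher and Margalit \cite{HM}: interpolate circle-valued
functions as in \cite{BBM}, then lower the peaks of the resulting path. Our
proof of Theorem~\ref{formula} combines Rasmussen's formula, which we rederive,
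with Lipshitz's idea of intersecting a disk with a distant translate of itself.
We apply that idea inside the symmetric product, which avoids the surfaces in
$\Sigma\times[0,1]\times\R$ constructed in \cite{Lip,Lip2}.

\section{Notations and preliminary results}\label{not}

\subsection{Heegaard Floer preliminaries}

A \emph{Heegaard diagram} consists of a closed connected oriented surface
$\Sigma$ and two transverse families $\al$, $\be$, each made of $g$ disjoint
oriented simple closed curves spanning a half-dimensional subspace of
$H_1(\Sigma)$. The number $g$ may exceed the genus. We always use a metric in
which the families are perpendicular. The curves cut $\Sigma$ into
\emph{regions}. A \emph{generator} is a set of $g$ points of $\al\cap\be$, one
on each curve. Equivalently, it is an intersection point of the tori
$\mathbb T_\al=\prod\alpha_i$ and $\mathbb T_\be=\prod\beta_j$ in
$\Sym^g(\Sigma)$.

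For an integer combination $D$ of regions, write $n_w(D)$ for its coefficient
at a point $w$, and $\partial_\al D$, $\partial_\be D$ for the two parts of its
boundary. It is a \emph{domain} from $\x$ to $\y$ if
$\partial(\partial_\al D)=\y-\x$. For $p\in\al\cap\be$, let $\tmu_p(D)$ be the
mean of the four coefficients at $p$, and put
$\tmu_\x=\sum_{p\in\x}\tmu_p$. The \emph{Euler measure} $e$ is linear, and on a
region $R$ with $c$ corners it equals $\chi(R)-c/4$.

A \emph{Whitney disk} $\varphi$ is a homotopy class of maps
$u\colon[0,1]\times\R\to\Sym^g(\Sigma)$ which send the two sides to the two
tori, with $u(s,t)=\x$ for $t\ll0$ and $u(s,t)=\y$ for $t\gg0$. Its
\emph{shadow} is the domain with coefficients $n_w=u\cdot Z_w$, where
$Z_w=\{w\}\times\Sym^{g-1}(\Sigma)$.

Trivialize $u^*T\Sym^g(\Sigma)$. The tangent spaces of the tori give two paths
of totally real subspaces, which are joined into a loop by short paths at $\x$
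and $\y$. The \emph{Maslov index} $\mu(\varphi)$ is the winding number of
$\det^2$ along this loop. The short paths are quarter turns traversed in
opposite senses, so their contributions cancel. Also, $\det^4$ has the same
value on both tori at a generator. Thus $2\mu(\varphi)$ is the winding number
of $\det^4$ along the boundary of the strip.

\subsection{Transformations of Heegaard diagrams}

\begin{defn}
Let $\gamma$ be an embedded path, transverse to the curves and missing
$\al\cap\be$. The \emph{finger move} on $\al$ along $\gamma$ is an isotopy
$\psi$, supported in a thin neighborhood of $\gamma$, which pushes every strand
of $\al$ that $\gamma$ crosses forward to the end of $\gamma$. The first strand
crossed becomes the \emph{finger}, with two \emph{edges} parallel to $\gamma$
and a \emph{tip}. The \emph{image} of $D$ is the chain with boundary
$\psi(\partial_\al D)+\partial_\be D$ which agrees with $D$ outside the
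neighborhood. Finger moves on $\be$ are defined symmetrically.

An \emph{empty stabilization} is a connected sum with the standard genus one
diagram of $S^3$, made in a region where $D$ has coefficient $0$. The chain $D$
is kept, and the new intersection point is added to $\x$ and $\y$.
\end{defn}

Taking images respects composition. We denote a domain and its image by the
same letter.

\begin{lemma}\label{stable}
The function $\tmu$ is stable.
\end{lemma}

\begin{proof}
Neither transformation changes the point measures, and an empty stabilization
does not change $e$. A finger move is a sequence of steps, each pushing a
strand from a region with coefficient $a$, through one with coefficient $b$,
into one with coefficient $c$. The new bigon has coefficient $a+c-b$, and $e$
changes by $-\frac a2+\frac b2-\frac c2+\frac{a+c-b}2=0$.
\end{proof}

The next lemma produces blocks, and the one after it preserves them.

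\begin{lemma}\label{annulus}
Let $A$ be an annulus with core $\alpha_i$ which misses the other $\al$-curves.
Let $s\subset A$ be an arc of $\be$ joining a coordinate of $\x$ to another
point of $\alpha_i$. Then there is a composition of blocks in $A$ which starts
at $\x$, moves that coordinate to the other end of $s$, and whose $\be$-sides
partition $s$. The same holds with $\al$ and $\be$ exchanged.
\end{lemma}

\begin{proof}
The core cuts $s$ into arcs, each of which cuts a disk off one half of $A$.
These disks have two $90^\circ$ corners, and the other coordinates lie outside
$A$. Take the disks in order along $s$, with the appropriate signs.
\end{proof}

\begin{lemma}\label{survive}
Suppose that the path of a finger move on $\al$ never meets a $\be$-side of a
block $P$ after meeting an $\al$-side of $P$. Then the image of $P$ is a block
with the same $\be$-sides.
\end{lemma}

\begin{proof}
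During the move the $\al$-sides meet the $\be$-sides only at the corners. They
also miss the other coordinates, which lie on other $\al$-curves. So
$\partial P$ moves by an isotopy in the complement of those coordinates, and
the disk moves with it.
\end{proof}

\subsection{Additivity of the combinatorial index}

\begin{lemma}\label{add}
The function $\tmu$ is additive.
\end{lemma}

\begin{proof}
For $1$-chains $a$ on $\al$ and $b$ on $\be$, let $a\cdot b=-b\cdot a$ be their
intersection number, where the multiplicity of a chain at a point of
$\al\cap\be$ is the mean of its multiplicities on the two adjacent edges. If
$s$ is an edge of $\al$ from $p$ to $q$, comparing the coefficients around its
ends gives $\tmu_q(D)-\tmu_p(D)=\partial_\be D\cdot s$. The same holds with
$\al$ and $\be$ exchanged. Hence for $D\in\cD(\x,\y)$ and $D'\in\cD(\y,\z)$,
\[
\tmu_\y(D')-\tmu_\x(D')=\partial_\be D'\cdot\partial_\al D,\qquad
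\tmu_\y(D)-\tmu_\z(D)=\partial_\al D\cdot\partial_\be D'.
\]
The left sides add up to $\tmu(D)+\tmu(D')-\tmu(D*D')$, and the right sides add
up to $0$.
\end{proof}

\section{Main theorem}

\begin{thm}\label{decomp}
Let $D\in\cD(\x,\y)$.
\begin{enumerate}
\item[(a)] If $g\ge2$, then after finger moves $D$ is a composition of blocks.
\item[(b)] If $g=1$, the same is true after finger moves and at most one empty
stabilization, with one exception: $\Sigma$ is a torus, $\x=\y$, and the
multiplicity of $\alpha_1$ in $\partial D$ does not divide the coefficients of
$D$. In the exceptional case no sequence of finger moves and empty
stabilizations gives such a decomposition.
\end{enumerate}
\end{thm}

The exception is absent from \cite[Theorem 2.1]{Kr}. Its simplest instance is
$D=[\Sigma]$, which is treated there by a stabilization that is empty only for
$[\Sigma]$ minus a bigon. It does not affect Theorems~\ref{unique}
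and~\ref{formula}, which we prove first.

\begin{proof}[Proof of Theorem~\ref{unique}]
The function $\tmu$ is additive and stable by Lemmas~\ref{add}
and~\ref{stable}. It equals $\frac14+\frac14+\frac12$ on a bigon and
$\frac12+\frac12+0$ on a rectangle. Any rational-valued function with these
properties equals $-1$ on negative blocks. By Theorem~\ref{decomp}, its value
on a domain with $\x\ne\y$ is therefore the signed number of blocks in a
decomposition. If $\x=\y$, a small finger move creates a bigon $P$ starting at
$\x$, and both factors of $D=P*(D-P)$ have distinct ends. So the function is
unique and takes integer values.
\end{proof}

Theorem~\ref{formula} can be deduced from the decomposition as in \cite{Kr}.
The following argument does not need it.

\begin{proof}[Proof of Theorem~\ref{formula}]
Put $D=D(\varphi)$ and let $\tau$ be the unit tangent to the curves. Along
$\al\cup\be$ choose a unit vector field $v_1$ which points to the left of every
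curve. Let $v_2$ be its reflection in the tangent line along $\al$, and in the
normal line along $\be$. The two rules agree on $\al\cap\be$. Extend both
fields to $\Sigma$ with nondegenerate zeros, and put $v_3=-v_1$, $v_4=-v_2$.
All four fields are transverse to the curves, and at each point of $\al\cap\be$
they point into the four quadrants. Their product in the complex line bundle
$T\Sigma^{\otimes4}$ equals $\tau^4$ along the curves. Put
$N(v)=\sum_{v(w)=0}\operatorname{ind}_w(v)\,n_w(D)$. The Poincar\'e--Hopf
theorem, applied to each region, gives
\begin{equation}\label{PH}
N(v_1)+\dots+N(v_4)=4e(D).
\end{equation}

Let $\Delta\subset\Sym^g(\Sigma)$ be the diagonal. Take a generic smooth
representative $u$ of $\varphi$. It meets $\Delta$, and the divisors $Z_w$ of
the zeros $w$, transversally at finitely many \emph{special} points. At each of
them either two coordinates coincide or one coordinate is a zero, and nothing
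else happens.

Away from $\Delta$, the product of the four vectors
$v_m(p_1)\wedge\dots\wedge v_m(p_g)$ is a section of
$(\det T\Sym^g(\Sigma))^{\otimes4}$. On the tori it is the fourth power of the
unit volume element, so $2\mu(\varphi)$ counts its zeros along $u$. Where $p_1$
and $p_2$ collide, $p_1+p_2$ and $(p_1-p_2)^2$ are local coordinates, and
$\partial_{p_1}\wedge\partial_{p_2}$ is $p_1-p_2$ times a nonvanishing
bivector. So the section vanishes to order two on $\Delta$. Its other zeros are
counted by \eqref{PH}, and we obtain Rasmussen's formula
\cite[Theorem 9.1]{Ras}
\begin{equation}\label{Ras}
\mu(\varphi)=u\cdot\Delta+2e(D).
\end{equation}

Now let $v$ be one of the four fields, and let $\phi$ be its flow for a small
time $\varepsilon$. Let $I\subset\Sym^g(\Sigma)\times\Sym^g(\Sigma)$ be the
divisor of pairs with a common point. Its local equation is the product of the
differences $p_i-p'_j$ of nearby points. Since $\phi$ moves $\al$ off $\al$ and
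$\be$ off $\be$, the maps
\[
u_\lambda(s,t)=\bigl(u(s,t+\lambda),\ \phi\,u(s,t-\lambda)\bigr)
\]
miss $I$ on the sides and at the ends of the strip. Hence $u_\lambda\cdot I$
does not depend on $\lambda$.

For $\lambda=0$, all intersections lie in small disks around the special
points. On the boundary of such a disk, the relevant factors of the equation of
$I$ are, to leading order in $\varepsilon$, either $-\varepsilon v(p_1)$ or
$-\varepsilon^2v(p_1)v(p_2)(p_1-p_2)^2$. So $u_0\cdot I=N(v)+u\cdot\Delta$. For
large $\lambda$, the first component runs through $u$ while the second rests at
$\phi(\x)$, and then the second runs through $\phi u$ while the first rests at
$\y$. Therefore
\[
N(v)+u\cdot\Delta=\sum_{p\in\x}n_{\phi(p)}(D)+\sum_{p\in\y}n_{\phi^{-1}(p)}(D).
\]
Averaging over the four fields gives
$e(D)+u\cdot\Delta=\tmu_\x(D)+\tmu_\y(D)$. Substitute this into \eqref{Ras}.
\end{proof}

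We turn to the decomposition. Given disjoint generators $\x$ and $\z$, a
\emph{curve system} is a compact oriented $1$-manifold $C\subset\Sigma$ with
boundary $\z-\x$. It consists of $g$ arcs and some circles, and it is an
\emph{arc system} if it has no circles. A \emph{move} replaces $C$ by the curve
system $C-\partial W$, where $W$ is an embedded disk, taken with a sign, which
misses $\x\cup\z$. We require $W\cap C$ to be one of the following: a segment
of $\partial W$ (an isotopy), two such segments (a band surgery), empty (birth
of a circle), or all of $\partial W$ (death of a circle). As usual, any isotopy
supported away from the ends is a finite sequence of moves of the first kind.

\begin{proof}[Proof of Theorem~\ref{decomp}(a)]
All finger moves will be on $\al$. Fix thin disjoint annuli $A_i$ around the
$\alpha_i$, and thin disjoint annuli $B_j$ around the $\beta_j$. Call their
unions $A$ and $B$.

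\smallskip
{\bf Step 0. Separating the ends.}
Next to each coordinate $y_i$ of $\y$, make a short finger move inside
$A\cap B$, creating a bigon region $T_i$ with corners $y_i$ and $z_i$. The new
points $z_i$ form a generator $\z$ disjoint from $\x$, and
\[
D=D'*(\pm T_1)*\dots*(\pm T_g),\qquad D'\in\cD(\x,\z).
\]
Let $J$ be the union of the $\be$-sides of the $T_i$. We number the coordinates
so that $x_i,z_i\in\alpha_i$.

\smallskip
{\bf Step 1. Moving arcs across the domain.}
Two distinct interior points of an annulus are joined by an embedded arc in
every homology class: take any arc and drag one end around the annulus. So
there is an arc system $\Gamma\subset A$ homologous in $A$ to
$\partial_\al D'$, and an arc system $\Gamma'\subset B$ homologous in $B$ to
$-\partial_\be D'$. We make them coincide near their ends, leave $\x$
transversally to $\be$, and reach each $z_i$ along $\alpha_i$ from the side of
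$\be$ opposite to $T_i$.

Subtracting the two homologies from $D'$ gives a $2$-chain $E$ with
$\partial E=\Gamma-\Gamma'$, equal to $D'$ outside $A\cup B$. Near each end $E$
is constant, and twisting $\Gamma'$ once around that end changes the constant
by $\pm1$. So we may assume that $E$ vanishes near the ends.

By Claim~\ref{arcs} below, a sequence of moves takes $\Gamma$ to $\Gamma'$
through arc systems, and its disks add up to $E$. Each move is an isotopy of
one arc or a band surgery between two different arcs. Enlarge the disk of each
move by narrow collars along the whole of these arcs, on the side where it is
attached. This changes the outcome by a small isotopy, which we apply to the
rest of the sequence. We obtain arc systems
$\Gamma_0=\Gamma,\Gamma_1,\dots,\Gamma_n$ and signed embedded disks
$W_1,\dots,W_n$ with $\partial W_k=\Gamma_{k-1}-\Gamma_k$, such that
\begin{itemize}
\item $W_k$ is bounded by one or two whole arcs of $\Gamma_{k-1}$ and as many
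new arcs, and it misses the other arcs of $\Gamma_{k-1}$;
\item $\Gamma_n\subset B$, and $W_1+\dots+W_n=D'$ outside $A\cup B$.
\end{itemize}

Call the arcs of $\Gamma_0$ and all the new arcs \emph{tracks}, put them in
general position, and direct them from $\z$ to $\x$. Choose small disks
$U_i\ni x_i$ and $V_i\ni z_i$ in $A\cap B$ in which the tracks are nearly equal
radii. In $U_i$ draw $\be$ as the horizontal diameter, with $J$ to the left of
$x_i$ if $x_i=y_i$.

\smallskip
{\bf Step 2. Letting the tracks through the $T_i$.}
The tracks cross $J$ at finitely many distinct points. A finger move across a
bigon region turns it into a composition of three blocks, the middle one lying
on the other side of $\be$. Do this once or twice at each crossing point $r$.
Then each $T_i$ becomes a composition of blocks with $\be$-sides in $J$, and
$r$ lies on the $\be$-side of a tiny bigon. We choose this bigon so that the
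track through $r$ enters it at $r$, and no other portion of a track meets it.

In Step 3 we push one thin finger along each track, avoiding $J$ inside the
disks $U_i$ and $V_i$. The only finger that meets the $\be$-side of a tiny
bigon meets its $\al$-side only afterwards. The $\be$-sides of the other blocks
are not met at all. By Lemma~\ref{survive}, all these blocks survive.

\smallskip
{\bf Step 3. Pushing fingers along the tracks.}
We construct, for $k=0,\dots,n$, a factorization $D'=P_k*D_k$, where $P_k$ is a
composition of blocks and $D_k\in\cD(\x^k,\z)$, with the following properties.
\begin{enumerate}
\item[(i)] Each $U_i$ contains one coordinate of $\x^k$, on its diameter and to
the right of $x_i$. Call the part of the diameter from its left end to this
coordinate a \emph{wall}. All $\be$-sides in $P_k$ lie in the walls.
\item[(ii)] $\partial_\al D_k$ consists of $g$ disjoint arcs. Outside the disks
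$U_i$, $V_i$ they follow $\Gamma_k$ closely. Inside these disks they meet the
walls and $J$ only at their ends.
\item[(iii)] $P_k=W_1+\dots+W_k$ outside $A\cup B$ and a thin neighborhood of
the tracks.
\end{enumerate}
No finger will meet an existing wall. So by (i) and Lemma~\ref{survive}, blocks
that have been split off remain blocks.

For $k=0$, push a finger from $\alpha_i$, starting just before $z_i$, along the
track in $A_i$, until it crosses $\be$ just to the right of $x_i$. Let $x_i^0$
be the point at which the edge leading back to $z_i$ makes this crossing. The
curve $\alpha_i$ is still a core of $A_i$, so Lemma~\ref{annulus}, applied to
the segments $[x_i,x_i^0]$, gives $P_0$. Up to these segments,
$\partial_\al D_0$ is homologous in $A$ to $\Gamma$, and so is the union of the
arcs that run from $x_i^0$ along that edge to $z_i$. Homologous chains on the
core of an annulus are equal. This proves (ii), and (i) and (iii) are clear.

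\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0) rectangle (2.4,1.5);
\fill[gray!55] (2.4,0) rectangle (2.9,-0.45);
\draw[blue] (-2,0) -- (4.2,0) node[right] {$\beta$};
\draw[blue,line width=2.2pt] (-2,0) -- (0,0);
\draw[red,thick,rounded corners=2pt] (0,-0.45) -- (0,1.5) -- (2.4,1.5)
 -- (2.4,-0.45) -- (2.9,-0.45) -- (2.9,1.9) -- (0,1.9) -- (0,2.5);
\fill (0,0) circle (2pt) node[below left] {$p$};
\fill (2.4,0) circle (2pt) node[below left] {$p'$};
\fill (2.9,0) circle (2pt) node[below right] {$p''$};
\fill (0,2.5) circle (2pt) node[left] {$z$};
\node at (-1.2,0.3) {wall};
\node at (-0.25,0.9) {$a$};
\node at (1.2,0.75) {$W_k$};
\end{tikzpicture}
\caption{The inductive step, schematically. Other strands are omitted.}
\label{step}
\end{figure}

For the inductive step, suppose first that $W_k$ involves one arc. Let $a$ be
the corresponding arc of $\partial_\al D_{k-1}$, running from $p$ to $z$. We
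want the part of the diameter just to the right of $p$ to lie on the same side
of $a$ as $W_k$. If it does not, push a small finger from $a$ across $\be$ just
to the right of $p$, and split off the bigon between $p$ and the nearer new
point. This point becomes the new $p$. Now $a$ leaves $p$ on the other side of
$\be$, as wanted.

Push a finger from a point of $a$ near $z$ along the new track. In the disk
containing $p$, keep it close and parallel to $a$, until it crosses $\be$ just
to the right of $p$. By (ii), its path misses the walls, and it misses
$\partial_\al D_{k-1}$ after the start. Let $p'$ and $p''$ be the two points of
this last crossing, from left to right (Figure~\ref{step}). Starting from $p$,
the $\al$-curve now follows $a$, the inner edge to $p'$, the tip to $p''$, and
the outer edge towards $z$.

The first two portions and $[p,p']$ bound a slightly modified copy of $W_k$,
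with two $90^\circ$ corners. It contains no other coordinate, because $W_k$
misses the other arcs. The tip and $[p',p'']$ bound a small bigon. Split off
these two blocks. The new coordinate is $p''$, and what remains of the
$\al$-boundary runs along the outer edge to $z$. So (i)--(iii) hold for $k$.

If $W_k$ involves two arcs, do the same along the two new tracks, which are
disjoint. Each finger starts on one arc and ends beside the initial point of
the other. The two arcs, the two inner edges and the two segments $[p,p']$ now
bound a rectangle. Split off this rectangle and the two bigons at the tips.

\smallskip
{\bf Step 4. The remainder.}
By (ii), the boundary of $D_n$ lies in $B$, so $D_n$ is constant on each
component of $\Sigma\setminus B$. By (iii), these constants are $0$. Apply
Lemma~\ref{annulus} in the annuli $B_j$ to the arcs of $\partial_\al D_n$. It
gives a composition of blocks $Q\in\cD(\x^n,\z)$, supported in $B$, with
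$\partial_\al Q=\partial_\al D_n$. The chain $D_n-Q$ is supported in the annuli
and has its boundary on their cores, so it is zero. Thus $D'=P_n*Q$, and
together with Step 2 this decomposes $D$.
\end{proof}

\begin{cl}\label{arcs}
Let $g\ge2$. Let $\Gamma$ and $\Gamma'$ be arc systems which coincide near
their ends, and let $E$ be a $2$-chain which vanishes near the ends and has
$\partial E=\Gamma-\Gamma'$. Then some sequence of moves, whose disks add up to
$E$, takes $\Gamma$ to $\Gamma'$ through arc systems.
\end{cl}

\begin{proof}
Form a graph whose vertices are the pairs $(C,F)$, where $C$ is a curve system
and $F$ is a $2$-chain with $\partial F=C-\Gamma'$. Each move joins $(C,F)$ to
$(C-\partial W,F-W)$. Let $G_k$ be the subgraph of vertices with at most $k$
circles. We must connect $(\Gamma,E)$ to $(\Gamma',0)$ in $G_0$.

We first connect them in some $G_k$. Choose
$f\colon\Sigma\setminus(\x\cup\z)\to[0,1)$ which is smooth as a map to $\R/\Z$,
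has $\Gamma$ as a regular fiber over $0$, and is close to $0$ on the left of
$\Gamma$. Choose $f'$ likewise for $\Gamma'$, equal to $f$ near the ends. The
jumps of $h=f-f'+E$ cancel, so $h$ is a smooth real function vanishing near the
ends. Let $C_t$ be the fiber of $f-th$ over $0\in\R/\Z$, and put
$F_t=E+\lfloor f-th\rfloor$. The pairs $(C_t,F_t)$, $0\le t\le1$, run from
$(\Gamma,E)$ to $(\Gamma',0)$. After a small perturbation, $t$ is a Morse
function on the surface traced by the $C_t$, and this family is a finite
sequence of moves.

It remains to lower $k$ when $k\ge1$. We omit $F$ from the notation, and write
$C_\delta$ for the result of surgery on $C$ along a band $\delta$. Call
$\delta$ \emph{absorbing}, and $C_\delta$ an \emph{absorption} of $C$, if
$\delta$ joins an arc to a circle. We treat bands as thin paths. Let $C$ have
exactly $k$ circles.

Suppose that the arcs of $C$, together with some disks, form a thickened
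forest. Then \emph{every arc has an absorbing band disjoint from these disks}.
Indeed, a forest does not separate $\Sigma$, so we can run a path in its
complement from near an end of the arc until it first meets a circle. If the
orientations do not match, we move the foot of the path around that end to the
other side of the arc.

\smallskip
(A) \emph{Any two absorptions $C_\delta$, $C_{\delta'}$ are connected in
$G_{k-1}$.}

If the bands are disjoint and start on different arcs, then $\delta'$ joins two
different components of $C_\delta$. So $C_{\delta\delta'}$ lies in $G_{k-1}$
and is adjacent to both. If they are disjoint and start on the same arc,
compare both with a band that starts on another arc and is disjoint from them.
This is the only place where $g\ge2$ is used.

In general, after replacing $\delta$ by a disjoint band if necessary, we may
assume that $\delta$ and $\delta'$ start on different arcs. We induct on the
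number of their crossings. Let $q$ be the last crossing along $\delta'$. Follow
$\delta$ from its arc to $q$, and then follow $\delta'$ to its circle. Push
this path off $\delta$ and $\delta'$, to the inside of the turn at $q$. If
necessary, slide its foot away from that of $\delta$ and around the end of the
arc. The resulting absorbing band starts on the same arc as $\delta$, is
disjoint from $\delta$, and crosses $\delta'$ fewer times than $\delta$ does.
This proves (A).

\smallskip
(B) \emph{If a move $W$ takes $C$ to $C'\in G_k$, then some absorption of $C$
is connected in $G_{k-1}$ to $C'$ or to an absorption of $C'$.}

Since $W$ creates no circle, it is an isotopy, a death, or a band between
different components. If it is an absorbing band, there is nothing to prove. If
it is the death of a circle that some absorbing band $\delta$ reaches, then
$C_\delta$ is isotopic to $C'$. In all other cases there is an absorbing band
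$\delta$ disjoint from $W$. It is also absorbing for $C'$, and $W$ takes
$C_\delta$ to $C'_\delta$. This proves (B).

\smallskip
Now take a path in $G_k$ from $(\Gamma,E)$ to $(\Gamma',0)$, and replace each
vertex that has $k$ circles by one of its absorptions. By (A) and (B),
consecutive vertices of the new sequence are connected in $G_{k-1}$. Repeat
until $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}(b)]
If finger moves produce a coefficient $0$, we stabilize there and apply (a). A
finger move along $\gamma$ changes the coefficient near the end of $\gamma$ by
$\pm\gamma\cdot\partial_\al D$. If $\x\ne\y$, a spiral around $x_1$ makes this
change any integer we like. So assume $\x=\y$.

On the sphere, every edge of $\beta_1$ cuts a hemisphere bounded by $\alpha_1$
into two bigons. Splitting off such bigons along $\partial_\be D$ leaves a
combination of the two hemispheres. Each hemisphere is the composition of the
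two bigons cut out by an edge issuing from $x_1$.

On the torus, $\partial D=m\alpha_1\pm m\beta_1$, so the coefficients of $D$
have a common residue modulo $m$. If it is $0$, then either $D=0$ or a path
winding across $\alpha_1$ produces a coefficient $0$. Otherwise the residue,
which finger moves preserve, rules out every empty stabilization. There are no
rectangles when $g=1$, so a decomposition would consist of signed bigons. Lift
them one after another to the cover $S^1\times\R$ in which $\alpha_1$ lifts to
a closed curve $\widetilde\alpha$. Their sum is a compact chain whose boundary
is $m\widetilde\alpha$ plus a chain on a single lift $\widetilde\beta$ of
$\beta_1$. Every point off $\widetilde\beta$ can be joined to infinity without
crossing $\widetilde\beta$. So all coefficients of this chain, and hence of
$D$, are divisible by $m$, a contradiction.
\end{proof}

\begin{thebibliography}{BBM}

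\bibitem[BBM]{BBM} M.~Bestvina, K.-U.~Bux and D.~Margalit, \emph{The dimension
of the Torelli group}, J. Amer. Math. Soc. \textbf{23} (2010), 61--105.

\bibitem[HM]{HM} A.~Hatcher and D.~Margalit, \emph{Generating the Torelli
group}, Enseign. Math. \textbf{58} (2012), 165--188.

\bibitem[Kr]{Kr} R.~Krutowski, \emph{Combinatorial proof of Maslov index
formula in Heegaard Floer theory}, Algebr. Geom. Topol. \textbf{24} (2024),
4471--4485. Our references are to arXiv:2206.05221.

\bibitem[L1]{Lip} R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard
Floer homology}, Geom. Topol. \textbf{10} (2006), 955--1096.

\bibitem[L2]{Lip2} R.~Lipshitz, \emph{Errata to ``A cylindrical reformulation
of Heegaard Floer homology''}, arXiv:1301.4919.

\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and
topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159}
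(2004), 1027--1158.

\bibitem[Ra]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements},
Ph.D. thesis, Harvard University, 2003, arXiv:math/0306378.

\bibitem[Sa]{Sar} S.~Sarkar, \emph{Maslov index formulas for Whitney $n$-gons},
J. Symplectic Geom. \textbf{9} (2011), 251--270.

\bibitem[SW]{SW} S.~Sarkar and J.~Wang, \emph{An algorithm for computing some
Heegaard Floer homologies}, Ann. of Math. \textbf{171} (2010), 1213--1236.

\end{thebibliography}

\end{document}
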